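\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{\bf Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rad}{rad}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Or}{\mathcal{O}}

\begin{document}
\title[EI categories whose algebras are of Cartan type]{The finite EI categories whose algebras are of Cartan type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the finite EI categories whose category algebra, over an arbitrary field, is isomorphic or Morita equivalent to one of the algebras that Geiss, Leclerc and Schr\"oer attach to symmetrizable Cartan matrices. The criterion involves only automorphism groups and unfactorizable morphisms, and the Cartan matrix is given by a character formula. This answers a question of Chen and Wang in full. For free EI categories, we prove that a derived equivalence with such an algebra already forces a Morita equivalence.
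\end{abstract}

\maketitle

\section{Introduction}

A finite category $\C$ is called EI if the endomorphisms of each object $x$ form a group $G_x$. Its category algebra $k\C$ over a field $k$ is a common generalization of group algebras and of path algebras of acyclic quivers. The free EI categories of Li \cite{Li} play the role of path categories.

Geiss, Leclerc and Schr\"oer \cite{GLS} attach an algebra $H(C,D,\Omega)$ to a symmetrizable Cartan matrix $C$ with a symmetrizer $D$ and an orientation $\Omega$. We call these algebras \emph{GLS algebras}. Chen and Wang \cite{CW} ask when the algebra of a free EI category is isomorphic to a GLS algebra. Their main theorem is a partial answer: this is so for the categories \emph{of Cartan type}, a family with cyclic automorphism groups, if $k$ has enough roots of unity. In \cite[Theorem B]{CW2} they deduce that certain skew group algebras of $p$-groups are Morita equivalent to GLS algebras. Both results have been extended to preprojective algebras \cite{Hu,CW3}. All of these are sufficient conditions, with cyclic groups at the objects. A necessary and sufficient condition is known in the hereditary case, which corresponds to $D$ being the identity matrix \cite{Li}.

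We answer the question for all finite EI categories and all fields, up to isomorphism and up to Morita equivalence. Let $p$ be the characteristic of $k$. Theorem~\ref{thm:main} states that $k\C$ is Morita equivalent to a GLS algebra if and only if the following four conditions hold; see Subsection~\ref{sub:cond} for their precise form.
\begin{itemize}
\item The category is free.
\item Each $G_x$ is $p$-nilpotent, has cyclic Sylow $p$-subgroups and is split by $k$.
\item The largest $p$-quotients of the $G_x$ have generators that are compatible with all unfactorizable morphisms.
\item The stabilizer of each unfactorizable morphism satisfies an identity between a number of double cosets and a sum of squares of character multiplicities.
\end{itemize}
The triple $(C,D,\Omega)$ is then unique, and we compute it. An isomorphism occurs exactly when, in addition, $\C$ is skeletal and all $G_x$ are abelian; the last condition is then automatic. See Corollary~\ref{cor:iso}.

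One might expect more examples up to derived equivalence. For free EI categories there are none: if $k\C$ is derived equivalent to $H(C,D,\Omega)$, then it is Morita equivalent to $H(C,D,\Omega')$ for some orientation $\Omega'$; see Theorem~\ref{thm:derived}. This fails without freeness, and there we obtain only necessary conditions. They suffice to show that $H(C,D,\Omega)$ is derived equivalent to the algebra of some finite EI category if and only if the entries of $D$ are powers of $p$.

The use of tensor algebras follows \cite{CW}. The explicit bimodule decomposition in \cite[Section 5]{CW} is replaced by a study of certain central elements in blocks of $p$-nilpotent groups. For derived equivalences we combine the order over $k[[t]]$ constructed in \cite{GLS2} with Rickard's lifting theorem \cite{Ric}. Lifting to $k[[t]]$-orders has been applied to other algebras by Eisele \cite{Eis}.

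The paper is organized as follows. Sections 2 and 3 contain preliminaries on EI categories and GLS algebras. The main theorem is stated and proved in Section~4; its technical core, Proposition~\ref{prop:core}, occupies Section 5. Section 6 treats derived equivalences. Section 7 contains applications and examples.

Throughout, $k$ is a field of characteristic $p\geq 0$ with algebraic closure $\bar k$, and all equivalences are linear over the ground ring. If $p=0$, every finite group is a $p'$-group, $p$-groups are trivial, and the only power of $p$ is $1$.

\section{Finite EI categories}

In this section, we describe the basic algebra of a category algebra. Equivalent categories have Morita equivalent algebras. We therefore let $\C$ be a \emph{skeletal} finite EI category; conditions on a general EI category refer to its skeleton. The objects of $\C$ are partially ordered by the existence of morphisms.

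A non-isomorphism is \emph{unfactorizable} if it is not a composite of two non-isomorphisms. The unfactorizable morphisms from $x$ to $y$ form a $(G_y,G_x)$-biset $\Hom^0(x,y)$. Put $A=\prod_x kG_x$. Let $J\subset k\C$ be spanned by the non-isomorphisms, and $V\subset J$ by the unfactorizable morphisms. Then $J$ is a nilpotent ideal, and
\[k\C=A\oplus J,\qquad J=V\oplus J^2\]
as $A$-$A$-bimodules. Hence there is a canonical surjection ${\rm can}\colon T_A(V)\to k\C$ from the tensor algebra.

A \emph{finite EI quiver} $(Q,X)$ is a finite acyclic quiver with a finite group at each vertex and a finite biset at each arrow. It defines an EI category $\C(Q,X)$, whose morphisms are the elements of the biset products along paths. Categories of this form are called \emph{free} \cite{Li}.

\begin{lem}\label{lem:free}
The category $\C$ is free if and only if ${\rm can}$ is bijective.
\end{lem}

\begin{proof}
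By \cite[Proposition 2.2]{CW}, the algebra $k\C(Q,X)$ is the tensor algebra of the linearized bisets over the product of the group algebras. This gives the ``only if'' part. Conversely, the groups $G_x$ and the bisets $\Hom^0(x,y)$ form an EI quiver $(Q,X)$. Composition defines a functor $\C(Q,X)\to\C$, whose linearization is ${\rm can}$. If ${\rm can}$ is bijective, this functor is an isomorphism.
\end{proof}

Choose orthogonal primitive idempotents $e_1,\dots,e_n$ of $A$ such that the modules $Ae_i$ represent the indecomposable projective $A$-modules without repetition. Put $e=\sum_i e_i$. Then $\Lambda=e(k\C)e$ is the basic algebra of $k\C$. Since $AeA=A$, we have
\begin{equation}\label{equ:basic}
eT_A(V)e\simeq T_{eAe}(eVe),\qquad eVe\simeq eJe/(eJe)^2.
\end{equation}
We keep this notation throughout the paper. The next fact is standard.

\begin{lem}\label{lem:group}
Let $G$ be a finite group such that $kG$ is Morita equivalent to a product of algebras of the form $k[\epsilon]/(\epsilon^c)$. Then $k$ is a splitting field for $G$, and $G$ has a normal $p'$-subgroup $N$ such that $G/N$ is a cyclic $p$-group.
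\end{lem}

\begin{proof}
The first assertion is clear. Let $P$ be the projective cover of the trivial module, and $N$ the kernel of the action on $P$. Since $N$ acts trivially on a nonzero projective $kN$-module, it is a $p'$-group. All composition factors of $P$ are trivial, so $G/N$ is a $p$-group. Thus $P=k[G/N]$, and $k[G/N]\simeq\End(P)^{\rm op}\simeq k[\epsilon]/(\epsilon^c)$. So $G/N$ is abelian and the radical of $k[G/N]$ is principal. Hence $G/N$ is cyclic.
\end{proof}

\section{The algebras associated to Cartan matrices}

In this section, we recall the GLS algebras and explain how to recognize them.

A \emph{Cartan triple} $(C,D,\Omega)$ consists of the following data. The matrix $C=(c_{ij})\in M_n(\mathbb Z)$ has $c_{ii}=2$ and $c_{ij}\leq0$ for $i\neq j$. The matrix $D={\rm diag}(c_1,\dots,c_n)$ has positive integer entries, and $DC$ is symmetric. The set $\Omega$ contains exactly one of $(i,j)$ and $(j,i)$ whenever $c_{ij}<0$, contains no other pairs, and has no oriented cycles.

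Put $H_i=k[\epsilon_i]/(\epsilon_i^{c_i})$ and $B=\prod_iH_i$, and write $e_i$ for the unit of $H_i$. For $(i,j)\in\Omega$, let ${}_iH_j$ be the $H_i$-$H_j$-bimodule with one generator $w$ and one relation
\begin{equation}\label{equ:rel}
\epsilon_i^{c_i/s}\,w=w\,\epsilon_j^{c_j/s},\qquad s=\gcd(c_i,c_j).
\end{equation}
It is free on each side and has dimension ${\rm lcm}(c_i,c_j)$. Then
\[H(C,D,\Omega)=T_B(W),\qquad W=\bigoplus_{(i,j)\in\Omega}({}_iH_j)^{\oplus\gcd(c_{ij},c_{ji})}.\]
This agrees with the definition by a quiver with relations \cite[Proposition 6.4]{GLS}. For $(i,j)\in\Omega$ we have $\dim e_iWe_j=-c_ic_{ij}$, and (\ref{equ:rel}) holds for every $w\in e_iWe_j$.

\begin{lem}\label{lem:recog}
Let $c_1,\dots,c_n$ be powers of $p$ and $B=\prod_iH_i$. Let $W$ be a finite dimensional $B$-$B$-bimodule which is projective on each side and satisfies {\rm (\ref{equ:rel})} for all $i,j$ and $w\in e_iWe_j$. Put $\mu_{ij}=\dim e_iWe_j$ and
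\begin{equation}\label{equ:triple}
\begin{gathered}
c_{ii}=2,\qquad c_{ij}=-\frac{\mu_{ij}+\mu_{ji}}{c_i}\quad(i\neq j),\\
D={\rm diag}(c_i),\qquad \Omega=\{(i,j)\mid\mu_{ij}\neq0\}.
\end{gathered}
\end{equation}
If $\Omega$ has no loops or oriented cycles, then $(C,D,\Omega)$ is a Cartan triple and $T_B(W)\simeq H(C,D,\Omega)$.
\end{lem}

\begin{proof}
The $c_{ij}$ are integers because $e_iWe_j$ is free on each side. So we have a Cartan triple. Let $(i,j)\in\Omega$. By symmetry we may assume $c_j\leq c_i$, so that $c_j$ divides $c_i$. Then (\ref{equ:rel}) reads $w\epsilon_j=\epsilon_i^{c_i/c_j}w$. Hence any basis of the left $H_i$-module $e_iWe_j$ decomposes this bimodule into copies of ${}_iH_j$. Their number is $\mu_{ij}/c_i=\gcd(c_{ij},c_{ji})$.
\end{proof}

The freeness in the following lemma is also a consequence of Wang's characterization of $1$-Gorenstein category algebras \cite{Wang}.

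\begin{lem}\label{lem:match}
Assume that $k\C$ is Morita equivalent to $H=H(C,D,\Omega)=T_B(W)$. Then $\C$ is free. After renumbering, there is an isomorphism $eAe\simeq B$ that matches the idempotents $e_i$, along which $eVe\simeq W$ as bimodules.
\end{lem}

\begin{proof}
Both $\Lambda$ and $H$ are basic, so there is an isomorphism $\phi\colon\Lambda\to H$. Complete sets of orthogonal primitive idempotents are conjugate, so we may assume $\phi(e_i)=e_i$.

Let $e_i\neq e_j$ lie in the same $kG_x$. This algebra is symmetric, so $e_i\Lambda e_j$ and $e_j\Lambda e_i$ have equal dimensions. One of them vanishes because $\Omega$ is acyclic, hence both do. It follows that $eAe=\bigoplus_ie_i\Lambda e_i$ and $eJe=\bigoplus_{i\neq j}e_i\Lambda e_j$. Thus $\phi$ maps $eAe$ onto $B$, and $eJe$ onto $\bigoplus_{m\geq1}W^{\otimes m}$.

By (\ref{equ:basic}) we get $eVe\simeq W$, and then $\dim eT_A(V)e=\dim H=\dim\Lambda$. So the kernel $I$ of ${\rm can}$ satisfies $eIe=0$. Since $AeA=A$, we have $I=0$, and Lemma~\ref{lem:free} applies.
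\end{proof}

\section{The category algebras of Cartan type}

In this section, we state the criterion and prove the main theorem. The proof uses the results of Section 5, which is independent of the present section.

\subsection{The conditions}\label{sub:cond}

For an unfactorizable morphism $\alpha\colon x\to y$, put
\[L_\alpha=\{(g,h)\in G_y\times G_x\mid g\alpha=\alpha h\}.\]
This is the stabilizer of $\alpha$ for the action $(g,h)\cdot\beta=g\beta h^{-1}$. We write $\Irr(N)$ for the set of irreducible complex characters of a finite group $N$. Consider the following conditions; the last two presuppose the second.

\begin{enumerate}
\item[(E1)] The category $\C$ is free.
\item[(E2)] Each $G_x$ has a normal $p'$-subgroup $N_x$ such that $\bar G_x=G_x/N_x$ is a cyclic $p$-group, say of order $q_x$, and $k$ is a splitting field for $G_x$.
\item[(E3)] The groups $\bar G_x$ have generators $\eta_x$ such that, for every unfactorizable $\alpha\colon x\to y$, the image $\bar L_\alpha$ of $L_\alpha$ in $\bar G_y\times\bar G_x$ is generated by
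\[(\eta_y^{q_y/d},\eta_x^{q_x/d}),\qquad d=\min(q_x,q_y).\]
\item[(E4)] For every unfactorizable $\alpha\colon x\to y$, put $M=N_y\times N_x$ and $K=L_\alpha\cap M$. Then every element $u\in L_\alpha$ of $p$-power order, acting by conjugation, satisfies
\begin{equation}\label{equ:count}
\#(K\backslash M/K)^u=\sum_{\theta\in\Irr(M),\ \theta^u=\theta}\langle\theta|_K,1_K\rangle^2.
\end{equation}
\end{enumerate}

The left side of (\ref{equ:count}) is the number of $u$-stable double cosets.

\begin{rem}\label{rem:auto}
By Lemma~\ref{lem:count}, the identity (\ref{equ:count}) holds if $u$ centralizes $M$. It also holds if the permutation character of $M$ on $M/K$ is multiplicity free. So (E4) is automatic if all $G_x$ are nilpotent, or if all $N_x$ are abelian.
\end{rem}

\subsection{The construction of $(C,D,\Omega)$}\label{sub:triple}

Assume (E2). The index set consists of the pairs $i=(x,\Or)$, where $x$ is an object and $\Or$ is a $G_x$-orbit in $\Irr(N_x)$. Put
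\[c_i=q_x/|\Or|.\]
For $i=(y,\Or)$ and $j=(x,\Or')$, choose $\chi\in\Or$ and $\psi\in\Or'$, and put
\[\mu_{ij}=\frac{1}{|N_y||N_x|}\sum_{g\in N_y,\ h\in N_x}\overline{\chi(g)}\,\psi(h)\;\#\{\alpha\in\Hom^0(x,y)\mid g\alpha=\alpha h\}.\]
This is the multiplicity of $\chi\otimes\bar\psi$ in the permutation character of $N_y\times N_x$ on $\Hom^0(x,y)$. It does not depend on the choice of $\chi$ and $\psi$, since the action extends to $G_y\times G_x$. Define $(C,D,\Omega)$ by the formulas (\ref{equ:triple}).

\begin{thm}\label{thm:main}
Let $k$ be any field and $\C$ any finite EI category. Then $k\C$ is Morita equivalent to a GLS algebra if and only if {\rm (E1)--(E4)} hold. In this case the Cartan triple of that algebra is, up to renumbering, the triple $(C,D,\Omega)$ constructed above.
\end{thm}

\begin{proof}
We begin with a consequence of (E2) alone. By Lemma~\ref{lem:block}, the blocks $Ab_i$ of $A$ are indexed by the pairs $i=(x,\Or)$. The block $Ab_i$ is a matrix algebra of size $m_i=|\Or|\chi(1)$ over $k[\epsilon]/(\epsilon^{c_i})$, where $\chi\in\Or$. We number the idempotents so that $e_i\in Ab_i$. Then $\dim b_iVb_j=m_im_j\dim e_iVe_j$. On the other hand, $\bar k\otimes b_iVb_j$ is the sum of the isotypic components of type $\chi\otimes\bar\psi$ for $(\chi,\psi)\in\Or\times\Or'$, and each has dimension $\chi(1)\psi(1)\mu_{ij}$. Therefore
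\begin{equation}\label{equ:dim}
\dim e_iAe_i=c_i,\qquad\dim e_iVe_j=\mu_{ij}.
\end{equation}

\emph{Step 1: sufficiency.} Assume (E1)--(E4). By (E3), $\bar L_\alpha$ meets both factors of $\bar G_y\times\bar G_x$ trivially. So the stabilizers of $\alpha$ in $G_y$ and in $G_x$ are $p'$-groups. Hence $V$ is projective over $A$ on each side, and so is $eVe$ over $eAe$.

Let $z_i\in Ab_i$ be the central element of Lemma~\ref{lem:block}, formed with the generators in (E3). Put $\epsilon_i=(z_i-b_i)e_i$, so that $eAe=\prod_ik[\epsilon_i]/(\epsilon_i^{c_i})$. Proposition~\ref{prop:core}, applied to each orbit of unfactorizable morphisms, gives
\[z_i^{c_i/s}\,v=v\,z_j^{c_j/s}\qquad\text{for }v\in b_iVb_j,\quad s=\min(c_i,c_j).\]
The exponents are powers of $p$, so (\ref{equ:rel}) holds in $e_iVe_j$. The set $\Omega$ is acyclic because the objects are partially ordered. Lemmas~\ref{lem:free} and~\ref{lem:recog}, together with (\ref{equ:basic}) and (\ref{equ:dim}), now give $\Lambda\simeq T_{eAe}(eVe)\simeq H(C,D,\Omega)$.

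\emph{Step 2: necessity of {\rm (E1)} and {\rm (E2)}, and uniqueness.} From now on, assume that $k\C$ is Morita equivalent to a GLS algebra $T_B(W)$. Lemmas~\ref{lem:match} and~\ref{lem:group} give (E1) and (E2). We identify $eAe$ with $B$ and $eVe$ with $W$. The numbers $\dim e_iBe_i$ and $\dim e_iWe_j$ determine the Cartan triple by (\ref{equ:triple}), so (\ref{equ:dim}) proves the last assertion. In particular, all $c_i$ are powers of $p$. If $p=0$, the remaining conditions are trivially true, so let $p>0$.

\emph{Step 3: necessity of {\rm (E3)}.} The principal block of $kG_x$ is the local algebra $k\bar G_x$. So it is one of the factors $H_i$ of $B$, and we write $\epsilon_x$ for the corresponding generator $\epsilon_i$. Let $q$ be the maximum of all $q_x$. We define injective algebra homomorphisms
\[\iota_x\colon k\bar G_x\longrightarrow k[\xi]/(\xi^q),\qquad\epsilon_x\mapsto\xi^{q/q_x}.\]

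Let $\alpha\colon x\to y$ be unfactorizable, and let $\bar\alpha$ be its class in $\bar X=N_y\backslash G_y\alpha G_x/N_x$. The stabilizer of $\bar\alpha$ in $\bar G_y\times\bar G_x$ is $\bar L_\alpha$. The bimodule $k\bar X$ is a direct summand of the part of $W$ between the two principal blocks. So it is projective on each side and satisfies (\ref{equ:rel}).

Suppose that $q_x\leq q_y$. Then $v\epsilon_x=\epsilon_y^{q_y/q_x}v$ for all $v\in k\bar X$. Hence $\bar\alpha$ generates $k\bar X$ as a left module, and by projectivity it is a basis. Thus $\bar G_y$ acts simply transitively on $\bar X$, and $\bar\alpha h=\phi(h)\bar\alpha$ for a homomorphism $\phi\colon\bar G_x\to\bar G_y$. The linear extension of $\phi$ sends $\epsilon_x$ to $\epsilon_y^{q_y/q_x}$, so that $\iota_y\phi=\iota_x$. The case $q_y\leq q_x$ is symmetric. In both cases one of the groups $\iota_x(\bar G_x)$ and $\iota_y(\bar G_y)$ contains the other, and
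\begin{equation}\label{equ:graph}
\bar L_\alpha=\{(g,h)\mid\iota_y(g)=\iota_x(h)\}.
\end{equation}

For every cyclic $p$-subgroup $U$ of the unit group of $k[\xi]/(\xi^q)$, choose a generator $\gamma(U)$ such that $\gamma(U)^p=\gamma(U^p)$. This is possible by induction on $|U|$, since every generator of $U^p$ is the $p$-th power of a generator of $U$. Define $\eta_x$ by $\iota_x(\eta_x)=\gamma(\iota_x(\bar G_x))$. For $\alpha$ as above and $d=\min(q_x,q_y)$, we have $\iota_y(\eta_y^{q_y/d})=\iota_x(\eta_x^{q_x/d})$. Now (\ref{equ:graph}) gives (E3).

\emph{Step 4: necessity of {\rm (E4)}.} Let $c_j\leq c_i$. By (\ref{equ:rel}), every element of $H_j$ acts on $e_iVe_j$ in the same way as some element of $H_i$. Multiplication by $e_i$ identifies the center of $Ab_i$ with $H_i$, and $b_iVb_j=Ae_iVe_jA$. So every central element of $Ab_j$ acts on $b_iVb_j$ in the same way as some central element of $Ab_i$. A symmetric statement holds if $c_i\leq c_j$. Hence every orbit of unfactorizable morphisms satisfies condition (3) of Proposition~\ref{prop:core}, and (E4) follows.
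\end{proof}

We can now answer the question in \cite{CW} as it was posed.

\begin{cor}\label{cor:iso}
Let $k$ be any field and $\C$ any finite EI category. Then $k\C$ is isomorphic to a GLS algebra if and only if the following hold:
\begin{enumerate}
\item $\C$ is skeletal and free;
\item each $G_x$ is abelian with a cyclic Sylow $p$-subgroup, and $k$ contains a primitive $m$-th root of unity, where $m$ is the $p'$-part of the exponent of $G_x$;
\item {\rm (E3)} holds.
\end{enumerate}
\end{cor}

\begin{proof}
GLS algebras are basic. So $k\C$ is isomorphic to one if and only if it is basic and Morita equivalent to one. If this holds, then $\C$ is skeletal and $e=1$, so $A$ is commutative by Lemma~\ref{lem:match}. Conversely, if $\C$ is skeletal and $A$ is commutative, then $k\C$ is basic. For abelian groups, (2) is equivalent to (E2), and (E4) is automatic. Now apply Theorem~\ref{thm:main}.
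\end{proof}

\section{Central elements acting on a bimodule}

In this section, we prove the results on blocks and bimodules used above. For a $p'$-group $N$, we identify $\Irr(N)$ with the set of simple $\bar kN$-modules by means of Brauer characters. We write $S_\chi$ for the simple module and $f_\chi$ for the central idempotent of $\chi$. Thus $\bar kNf_\chi=\End_{\bar k}(S_\chi)$.

Let $G$ be a finite group with a normal $p'$-subgroup $N$ such that $\bar G=G/N=\langle\eta\rangle$ is a cyclic $p$-group of order $q$. The description of its blocks is classical Clifford theory, and a very special case of \cite{Puig}. We recall it because we need an explicit generator of the center.

Let $G_\chi$ be the stabilizer of $\chi\in\Irr(N)$. The module $S_\chi$ extends uniquely to each group between $N$ and $G_\chi$. Indeed, such a group is $N\rtimes\langle g\rangle$ for some $p$-element $g$. By the Skolem--Noether theorem, $g$ acts on $\bar kNf_\chi$ as conjugation by a unit $a$, which is unique up to a scalar. There is exactly one choice of this scalar with $a^{|\langle g\rangle|}=f_\chi$.

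Write $\rho_\chi\colon G_\chi\to(\bar kNf_\chi)^\times$ for the extension, and put
\[\zeta_\chi(g)=\rho_\chi(g)^{-1}gf_\chi\qquad(g\in G_\chi).\]
This element commutes with $\bar kNf_\chi$. It follows that $\zeta_\chi$ is multiplicative and factors through $G_\chi/N$.

For a $G$-orbit $\Or\subset\Irr(N)$, put $c=q/|\Or|$. Then $G_\chi/N=\langle\eta^{q/c}\rangle$ for all $\chi\in\Or$. We set
\[b=\sum_{\chi\in\Or}f_\chi,\qquad z=\sum_{\chi\in\Or}\zeta_\chi(\eta^{q/c}).\]

\begin{lem}\label{lem:block}
The elements $b$ and $z$ are central, and there is an isomorphism
\[\bar kGb\simeq M_m(\bar k[\epsilon]/(\epsilon^c)),\qquad m=|\Or|\chi(1),\]
that sends $z-b$ to the scalar matrix $\epsilon$. If $k$ is a splitting field for $G$, then $b$ and $z$ lie in $kG$, and the same isomorphism exists over $k$.
\end{lem}

\begin{proof}
The extensions $\rho_\chi$ are unique and $\bar G$ is abelian. So conjugation by $G$ permutes the summands of $z$, and $z$ is central. The idempotents $f_\chi$ for $\chi\in\Or$ are orthogonal and conjugate. Hence $\bar kGb$ is a matrix algebra of size $|\Or|$ over
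\[f_\chi\bar kGf_\chi=\bar kG_\chi f_\chi=\bigoplus_{l=0}^{c-1}\bar kNf_\chi\,z^l\simeq M_{\chi(1)}(\bar k)\otimes\bar k[z]/(z^c-1).\]
Since $z^c-1=(z-1)^c$, the first assertion follows.

Let $k$ split $G$. Then the blocks of $kG$ remain blocks over $\bar k$, so $b\in kG$. The construction of $z$ can be carried out over the algebraic closure of the prime field, so the coefficients of $z$ are separable over $k$. Every $k$-automorphism of $\bar k$ fixes $b$. It therefore permutes the $f_\chi$ with $\chi\in\Or$, and by uniqueness it permutes the summands of $z$. Thus $z\in kG$. Finally, $kGb$ is split and has one simple module, so $kGb\simeq M_m(E)$ with $\bar k\otimes E\simeq\bar k[\epsilon]/(\epsilon^c)$. Then $E$ is the center and has dimension $c$, so it is generated by $z-b$.
\end{proof}

Let $G'$ be a second group of the same kind, with data $N'$, $\eta'$ and $q'$. Let $X=G\alpha G'$ be a transitive biset, and $L\leq G\times G'$ the stabilizer of $\alpha$. We assume that the image of $L$ in $\bar G\times\bar G'$ is
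\[\bar L=\langle(\eta^{q/d},\eta'^{\,q'/d})\rangle,\qquad d=\min(q,q').\]
Put $M=N\times N'$, $K=L\cap M$ and $\kappa=|K|^{-1}\sum_{g\in K}g$. Let $u\in L$ be a $p$-element, and let $\theta\in\Irr(M)$ be $u$-stable. Then $S_\theta$ extends uniquely to $M\langle u\rangle$. Since $u$ normalizes $K$, it acts on the space of invariants $S_\theta^K$, which has dimension $\langle\theta|_K,1_K\rangle$.

\begin{lem}\label{lem:count}
The identity {\rm (\ref{equ:count})} holds for $u$ if and only if $u$ acts trivially on $S_\theta^K$ for every $u$-stable $\theta\in\Irr(M)$.
\end{lem}

\begin{proof}
For a $\bar k\langle u\rangle$-module $Y$, let $\nu(Y)$ be the number of Jordan blocks of size one. If $Y$ is induced from a proper subgroup, all its Jordan blocks have size divisible by $p$, so $\nu(Y)=0$.

Let $u$ act by conjugation on $\mathcal H=\kappa\bar kM\kappa$. It permutes the basis indexed by the double cosets. So $\nu(\mathcal H)$ is the left side of (\ref{equ:count}). It also permutes the factors of $\mathcal H=\prod_\theta\End_{\bar k}(S_\theta^K)$. Hence
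\[\nu(\mathcal H)=\sum_{\theta^u=\theta}\nu(\End_{\bar k}(S_\theta^K))\leq\sum_{\theta^u=\theta}(\dim S_\theta^K)^2.\]
Equality holds if and only if $u$ acts as a scalar on each of these spaces $S_\theta^K$. A scalar of $p$-power order equals $1$.
\end{proof}

Let $\Or\subset\Irr(N)$ and $\Or'\subset\Irr(N')$ be orbits, with data $(b,c,z)$ and $(b',c',z')$. Put $s=\min(c,c')$. We consider the bimodule automorphism
\[\Theta=\Theta_{\Or,\Or'}\colon b(\bar kX)b'\longrightarrow b(\bar kX)b',\qquad v\mapsto z^{c/s}\,v\,z'^{\,-c'/s}.\]
Its order is a power of $p$.

\begin{prop}\label{prop:core}
The following statements are equivalent.
\begin{enumerate}
\item The identity {\rm (\ref{equ:count})} holds for every $p$-element $u\in L$.
\item Each $\Theta_{\Or,\Or'}$ is the identity.
\item Each $\Theta_{\Or,\Or'}$ is left multiplication by a central element of $\bar kGb$, or right multiplication by a central element of $\bar kG'b'$.
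\end{enumerate}
\end{prop}

\begin{proof}
Choose a $p$-element $w\in L$ that lifts the given generator of $\bar L$. Then $\langle w\rangle$ is a Sylow $p$-subgroup of $L$, of order $d$. By Sylow's theorem and Lemma~\ref{lem:count}, statement (1) says that for each $\theta\in\Irr(M)$, the stabilizer of $\theta$ in $\langle w\rangle$ acts trivially on $S_\theta^K$.

Write $\theta=\chi\otimes\bar\psi$ with $\chi\in\Or$ and $\psi\in\Or'$. The group $\langle w\rangle$ embeds in both $\bar G$ and $\bar G'$. So the stabilizer of $\theta$ in it has order $s$, and is generated by $u=w^{d/s}=(u_1,u_2)$. The images of $u_1$ and $u_2$ are $\eta^{q/s}$ and $\eta'^{\,q'/s}$. Therefore $z^{c/s}f_\chi=\zeta_\chi(u_1)$ and $z'^{\,c'/s}f_\psi=\zeta_\psi(u_2)$. Using $u_1\alpha u_2^{-1}=\alpha$, we obtain
\begin{equation}\label{equ:theta}
\Theta(f_\chi\alpha f_\psi)=\rho_\chi(u_1)^{-1}u_1\,f_\chi\alpha f_\psi\,u_2^{-1}\rho_\psi(u_2)=\rho_\chi(u_1)^{-1}\,\alpha\,\rho_\psi(u_2).
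\end{equation}

Let $*$ be the anti-automorphism of $\bar kN'$ that inverts group elements. By uniqueness, the extension of $S_\theta$ is given by $\rho_\theta(u)=\rho_\chi(u_1)\otimes\rho_\psi(u_2^{-1})^*$. There is an isomorphism of $\bar kM$-modules $\bar k[N\alpha N']\simeq\bar kM\kappa$ with $\alpha\mapsto\kappa$. It sends $f_\chi\alpha f_\psi$ to $f_\theta\kappa$, and the right side of (\ref{equ:theta}) to $\rho_\theta(u)^{-1}\kappa$. Now $f_\theta\kappa$ is a projection of $S_\theta$ onto $S_\theta^K$. So $\Theta$ fixes $f_\chi\alpha f_\psi$ if and only if $u$ acts trivially on $S_\theta^K$. The elements $f_\chi\alpha f_\psi$ generate the bimodule $b(\bar kX)b'$. This proves that (1) and (2) are equivalent.

Clearly (2) implies (3). Assume (3). By symmetry and Lemma~\ref{lem:block}, we may suppose that $\Theta$ is left multiplication by $\sum_{l=0}^{c-1}a_lz^l$ with $a_l\in\bar k$. Let $v=f_\chi\alpha f_\psi$ be nonzero, and let $g\in G$ lift $\eta^{q/c}$. Then $z^lv=\zeta_\chi(g^l)v$ is nonzero and is supported on $Ng^l\alpha N'$. These sets are pairwise disjoint for $0\leq l<c$, because $\bar L\cap(\bar G\times1)$ is trivial. By (\ref{equ:theta}), $\Theta(v)$ is supported on $N\alpha N'$. Hence $a_l=0$ for $l>0$, and $\Theta(v)=a_0v$. Since $\Theta$ has $p$-power order, $a_0=1$. Thus $\Theta$ fixes all the generators, and (2) holds.
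\end{proof}

\section{Derived equivalences}

In this section, we prove the following rigidity result.

\begin{thm}\label{thm:derived}
Let $\C$ be a finite EI category such that $k\C$ is derived equivalent to $H=H(C,D,\Omega)$.
\begin{enumerate}
\item Condition {\rm (E2)} holds, and the entries of $D$ are powers of $p$.
\item If $\C$ is free, then $k\C$ is Morita equivalent to $H(C,D,\Omega')$ for some orientation $\Omega'$ of $C$.
\end{enumerate}
In particular, the algebra of a free EI category is derived equivalent to a GLS algebra if and only if {\rm (E2)--(E4)} hold.
\end{thm}

Put $R=k[[t]]$ and $F=k((t))$. An \emph{order} is an $R$-algebra that is free of finite rank over $R$, and a \emph{lattice} is a module over it that is free of finite rank over $R$. A lattice $Y$ is projective whenever $Y/tY$ is projective over the reduced algebra: lift the projective cover and compare ranks.

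\subsection{Hereditary algebras over $F$}

Let $\Sigma$ be a basic finite dimensional hereditary $F$-algebra with a complete set of orthogonal primitive idempotents $e_i$. Put $\Sigma_{ij}=e_i(\rad\Sigma/\rad^2\Sigma)e_j$. We call $\Sigma$ \emph{balanced} if two conditions hold. First, each $e_i\Sigma e_i$ is a field $F(\pi_i)$ with $\pi_i^{c_i}=t$, where $c_i$ is a power of $p$. Note that $c_i$ is then its degree over $F$ and that $\pi_i$ is unique. Second,
\begin{equation}\label{equ:bal}
\pi_i^{c_i/s}\,v=v\,\pi_j^{c_j/s}\qquad\text{for }v\in\Sigma_{ij},\quad s=\min(c_i,c_j).
\end{equation}
The next lemma is a variant of Happel's description of derived equivalences between hereditary algebras.

\begin{lem}\label{lem:bal}
Let $\Sigma$ and $\Sigma'$ be basic hereditary $F$-algebras that are derived equivalent. If $\Sigma$ is balanced, so is $\Sigma'$. After renumbering, they have the same numbers $c_i$ and the same numbers $\dim_F\Sigma_{ij}+\dim_F\Sigma_{ji}$.
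\end{lem}

\begin{proof}
We may assume that the algebras are connected. We use the following standard facts on the Auslander--Reiten quiver of $D^b(\Sigma\text{-mod})$; see \cite[I.4, I.5]{Hap} and \cite[Chapter VIII]{ARS}. Put $P_i=\Sigma e_i$, and let $\tau$ be the Auslander--Reiten translation. The objects $\tau^mP_i$ for $m\in\mathbb Z$ are pairwise non-isomorphic and form a component $\mathcal T$. Up to powers of $\tau$, its arrows are $P_i\to P_j$ and $\tau P_j\to P_i$ for $\Sigma_{ij}\neq0$. Writing $\mathcal I(X,Y)=\rad(X,Y)/\rad^2(X,Y)$, we have $\mathcal I(P_i,P_j)=\Sigma_{ij}$. Every component is a shift of $\mathcal T$ or a shift of a regular component. Regular components have the form $\mathbb ZA_\infty$ or $\mathbb ZA_\infty/(\tau^r)$, so they have infinitely many $\tau$-orbits.

Consequently, after composing with a shift, the equivalence identifies $\mathcal T$ with the corresponding component for $\Sigma'$. It induces a bijection between the $\tau$-orbits.

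For $X\in\mathcal T$ we have $\End(X)=F(\pi_X)$ with $\pi_X^{c_X}=t$. Call an arrow $X\to Y$ \emph{good} if $\pi_Y^{c_Y/s}f=f\pi_X^{c_X/s}$ for all $f\in\mathcal I(X,Y)$, where $s=\min(c_X,c_Y)$. This property is preserved by $F$-linear equivalences. The arrows $P_i\to P_j$ are good by hypothesis. We claim that if $X\to Y$ is good, then so is $\tau Y\to X$.

Take the Auslander--Reiten triangle
\[\tau Y\stackrel{a}\longrightarrow E\stackrel{b}\longrightarrow Y\longrightarrow\tau Y[1].\]
Write $E=X^r\oplus E'$, where $X$ is not a summand of $E'$. The components $a_l\colon\tau Y\to X$ and $b_l\colon X\to Y$ give bases of $\mathcal I(\tau Y,X)$ and $\mathcal I(X,Y)$ over $\End(X)$. Put $\phi=\pi_Y^{c_Y/s}$. Since $b$ is right almost split, there are $\psi\in\End(E)$ and $\phi'\in\End(\tau Y)$ with $b\psi=\phi b$ and $\psi a=a\phi'$.

Read modulo $\rad^2$, the first equation shows that the $X^r$-block of $\psi$ is the scalar matrix $\pi_X^{c_X/s}$. The second then gives $\pi_X^{c_X/s}a_l=a_l\phi'$ in $\mathcal I(\tau Y,X)$. Iterating $s$ times, we get $ta_l=a_l\phi'^s$. So $\phi'^s=t$ in the field $\End(\tau Y)$. As $s$ is a power of $p$, this forces $\phi'=\pi_{\tau Y}^{c_Y/s}$. The claim follows, since $\End(X)$ is commutative.

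Thus all arrows of $\mathcal T$ are good, and $\Sigma'$ is balanced. The two bases above also show that $\mathcal I(\tau Y,X)$ and $\mathcal I(X,Y)$ have the same dimension. Hence
\[\dim_F\Sigma_{ij}+\dim_F\Sigma_{ji}=\sum_{m\in\mathbb Z}\dim_F\mathcal I(\tau^mP_i,P_j),\]
and likewise for $\Sigma'$. This number and $c_i$ depend only on the $\tau$-orbits.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:derived}}

We use two known results.

By \cite[Section 4]{GLS2}, there is an order $\widehat H$ of global dimension at most two with $\widehat H/t\widehat H\simeq H$. Moreover, $\widetilde H=F\otimes_R\widehat H$ is the hereditary tensor algebra with the fields $F(t^{1/c_i})$ at the vertices, and with $\gcd(c_{ij},c_{ji})$ copies of the compositum $F(t^{1/c_i},t^{1/c_j})$ as the bimodule for $(i,j)\in\Omega$.

By \cite[Section 3]{Ric}, a tilting complex $T$ over the reduction modulo $t$ of an order lifts to a tilting complex over the order. The endomorphism ring of the lift is an order whose reduction is $\End(T)$.

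Hence there is an order $\widehat\Lambda$ that is derived equivalent to $\widehat H$ and satisfies $\widehat\Lambda/t\widehat\Lambda\simeq\Lambda$. It has finite global dimension. By flat base change, $\widetilde\Lambda=F\otimes_R\widehat\Lambda$ is derived equivalent to $\widetilde H$. We lift the idempotents $e_i$ to $\widehat\Lambda$. Then $e_i\widehat\Lambda e_j$ has rank $\dim e_i\Lambda e_j$.

\begin{proof}[Proof of {\rm (1)}]
The Euler form pairs the Grothendieck group of perfect complexes with that of the bounded derived category. Up to sign, its determinant is the product of the dimensions of the endomorphism algebras of the simple modules. Since $H$ is split, so is $\Lambda$. The Euler form on perfect complexes similarly gives
\begin{equation}\label{equ:det}
\det(\dim e_i\Lambda e_j)=\prod_ic_i\neq0.
\end{equation}

The order $\widehat\Lambda$ is block triangular, with one diagonal block $\Gamma$ for each object $x$, and $\Gamma/t\Gamma$ is the basic algebra of $kG_x$. The diagonal blocks of a triangular matrix ring of finite global dimension have finite global dimension \cite[7.5.1]{MR}. Let $Y$ be a $\Gamma$-lattice. A finite projective resolution of $Y$ remains exact modulo $t$. Since $\Gamma/t\Gamma$ is self-injective, $Y/tY$ is projective. So every $\Gamma$-lattice is projective.

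It follows that each module $F\otimes\Gamma e_i$ is simple. Indeed, a proper nonzero submodule would give a proper nonzero quotient lattice of $\Gamma e_i$, which would split off. If $e_i\Gamma e_j\neq0$, we therefore have $F\otimes\Gamma e_i\simeq F\otimes\Gamma e_j$. Then the columns $i$ and $j$ of the Cartan matrix of $\Gamma/t\Gamma$ coincide. This matrix is a diagonal block of the block triangular matrix in (\ref{equ:det}), so $i=j$.

Thus $\Gamma$ is the product of the local orders $\Gamma_i=e_i\widehat\Lambda e_i$, each with residue field $k$. The radical of $\Gamma_i$ is a lattice of the same rank as $\Gamma_i$, so it is a free module on one generator $\varpi_i$. From $\Gamma_i=k\oplus\Gamma_i\varpi_i$ and completeness, we get $\Gamma_i=k[[\varpi_i]]$. Hence $e_i\Lambda e_i\simeq k[\epsilon]/(\epsilon^{c'_i})$, where $c'_i$ is the rank of $\Gamma_i$.

Lemma~\ref{lem:group} now gives (E2), and Lemma~\ref{lem:block} shows that each $c'_i$ is a power of $p$. By (\ref{equ:det}), we have $\prod c_i=\prod c'_i$. So each $c_i$ is a power of $p$.
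\end{proof}

\begin{proof}[Proof of {\rm (2)}]
By the proof of (1), $\widehat J=\bigoplus_{i\neq j}e_i\widehat\Lambda e_j$ is a nilpotent ideal. Its reduction is $eJe$, and $\widehat\Lambda/\widehat J=\prod_i\Gamma_i$. Each $e_i\widehat\Lambda e_j$ is torsion-free, hence free over both discrete valuation rings $\Gamma_i$ and $\Gamma_j$. So $\Lambda$ is projective over $eAe$ on each side, and so is its direct summand $eVe$.

Since $\C$ is free, $eJe\simeq\Lambda\otimes_{eAe}eVe$ is a projective left $\Lambda$-module. Therefore $\widehat J$ is a projective $\widehat\Lambda$-module. This has two consequences. First, $\rad\widetilde\Lambda=F\otimes\widehat J$ is projective, so $\widetilde\Lambda$ is hereditary. Second, $\widehat V=\widehat J/\widehat J^2$ is projective over $\prod_i\Gamma_i$, hence free over $R$. We have
\[\widehat V/t\widehat V\simeq eVe,\qquad F\otimes\widehat V\simeq\rad\widetilde\Lambda/\rad^2\widetilde\Lambda.\]

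The algebra $\widetilde H$ is balanced, because the $c_i$ are powers of $p$. By Lemma~\ref{lem:bal}, so is $\widetilde\Lambda$. After renumbering, $F\otimes\Gamma_i=F(\pi_i)$ with $\pi_i^{c_i}=t$, and
\[\dim e_iVe_j+\dim e_jVe_i=-c_ic_{ij}\qquad(i\neq j).\]
Both $\Gamma_i$ and $R[\pi_i]=k[[\pi_i]]$ are the integral closure of $R$ in $F(\pi_i)$, so they coincide. Let $\epsilon_i$ be the reduction of $\pi_i$. Then $eAe=\prod_ik[\epsilon_i]/(\epsilon_i^{c_i})$.

The relations (\ref{equ:bal}) hold in $\widehat V$, since it embeds in $F\otimes\widehat V$. Modulo $t$, they become the relations (\ref{equ:rel}) in $eVe$. By Lemma~\ref{lem:recog}, we conclude that $\Lambda\simeq T_{eAe}(eVe)\simeq H(C,D,\Omega')$ for some $\Omega'$. The last assertion of the theorem follows from Theorem~\ref{thm:main}.
\end{proof}

\begin{rem}
Freeness is needed in (2). The poset given by a commutative square is not free. Its algebra is derived equivalent to a path algebra of type $D_4$, but is not Morita equivalent to a GLS algebra by Theorem~\ref{thm:main}. We do not classify the non-free categories whose algebras are derived equivalent to GLS algebras.
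\end{rem}

\section{Applications and examples}

\subsection{Categories of Cartan type}

We recall the free EI category $\C(C,D,\Omega)$ of \cite[Definition 4.1]{CW}. The object $i$ has a cyclic automorphism group $\langle g_i\rangle$ of order $c_i$. For $(i,j)\in\Omega$ there are $\gcd(c_{ij},c_{ji})$ orbits of unfactorizable morphisms $j\to i$, and their stabilizers are generated by $(g_i^{c_i/s},g_j^{c_j/s})$, where $s=\gcd(c_i,c_j)$.

Let $d_i$ be the $p'$-part of $c_i$. The images of the elements $g_i^{d_i}$ satisfy (E3). Indeed, if $s'$ is the $p'$-part of $s$, then the $s'$-th power of the generator above has the required form and generates the Sylow $p$-subgroup of the stabilizer.

Corollary~\ref{cor:iso} and Theorem~\ref{thm:derived} therefore recover the main theorem of \cite{CW} with the optimal hypothesis. The algebra $k\C(C,D,\Omega)$ is isomorphic to a GLS algebra if $k$ contains a primitive $d_i$-th root of unity for each $i$. Otherwise it is not even derived equivalent to one. The triple of Subsection~\ref{sub:triple} depends on $k$ only through $p$. By uniqueness, it is the triple $(C',D',\Omega')$ of \cite[Subsection 4.2]{CW}.

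\begin{cor}
For a Cartan triple $(C,D,\Omega)$, the following are equivalent:
\begin{enumerate}
\item $H(C,D,\Omega)$ is isomorphic to the algebra of a finite EI category;
\item $H(C,D,\Omega)$ is derived equivalent to the algebra of a finite EI category;
\item all entries of $D$ are powers of $p$.
\end{enumerate}
\end{cor}

\begin{proof}
Clearly (1) implies (2), and (2) implies (3) by Theorem~\ref{thm:derived}. If (3) holds, then all groups $N_x$ of $\C(C,D,\Omega)$ are trivial. The construction in Subsection~\ref{sub:triple} returns $(C,D,\Omega)$, so (1) holds.
\end{proof}

\subsection{Skew group algebras}

Let a finite group $G$ act on a finite acyclic quiver $\Delta$. By \cite[Section 2 and Theorem A]{CW2}, the skew group algebra $k\Delta\#G$ is the algebra of a free EI category, namely the skew group category of the path category. The automorphism group of a vertex $x$ is its stabilizer $G_x$. Up to composition with isomorphisms, the unfactorizable morphisms are the arrows $a$, and $L_a$ is the diagonal copy of the stabilizer $G_a$.

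So (E2)--(E4) decide, for an arbitrary action, whether $k\Delta\#G$ is Morita or derived equivalent to a GLS algebra. This turns the sufficient conditions of \cite[Theorem B(2)]{CW2} into a criterion. The following case includes all cyclic groups. We write $|G|_p$ for the order of a Sylow $p$-subgroup.

\begin{cor}
Assume that $G$ has an abelian normal $p'$-subgroup $N$ such that $G/N$ is a cyclic $p$-group, and that $k$ splits all vertex stabilizers. Then the following are equivalent:
\begin{enumerate}
\item $k\Delta\#G$ is Morita equivalent to a GLS algebra;
\item $k\Delta\#G$ is derived equivalent to a GLS algebra;
\item $|G_a|_p=\min(|G_x|_p,|G_y|_p)$ for every arrow $a\colon x\to y$.
\end{enumerate}
\end{cor}

\begin{proof}
Condition (E2) holds with $N_x=N\cap G_x$, and (E4) is automatic. Since $\bar L_a$ has order $|G_a|_p$, condition (E3) implies (3). Conversely, let $G/N=\langle\eta\rangle$ have order $q$. View $\bar G_x$ as a subgroup of $G/N$, and put $\eta_x=\eta^{q/q_x}$. These generators are compatible with conjugation by $G$, so it suffices to check (E3) on arrows. There it follows from (3), since $\bar L_a$ is diagonal. Now apply Theorems~\ref{thm:main} and~\ref{thm:derived}.
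\end{proof}

\subsection{Examples}

Each category below has two objects $x$ and $y$, and its non-isomorphisms form a $(G_y,G_x)$-biset $X$. Such a category is always free.

\begin{exm}
Let $k=\mathbb F_2$ and $G_y=X=S_3$, and let $G_x$ be a subgroup of order two. Conditions (E1)--(E4) hold. The indices are $(y,\{1\})$, $(x,\{1\})$ and $(y,\{\omega,\bar\omega\})$, where $\omega$ is a nontrivial character of $A_3$. We find $\mu_{12}=\mu_{32}=2$. So $k\C$ is Morita equivalent to $H(C,D,\Omega)$ with
\[C=\begin{pmatrix}2&-1&0\\-1&2&-1\\0&-2&2\end{pmatrix},\qquad D={\rm diag}(2,2,1),\qquad\Omega=\{(1,2),(3,2)\}.\]
In contrast to \cite{CW}, a single object gives rise to different entries of the symmetrizer. Note also that $k$ splits $G_y$ but not $N_y$.
\end{exm}

\begin{exm}
Let $p$ be odd, and let $G_x=G_y$ be cyclic of order $p$. Let $X$ consist of two copies of the regular biset, with the right action on the second copy twisted by inversion. Each orbit alone defines a category of Cartan type. However, the two groups $\bar L_\alpha$ are different, so (E3) fails. Thus $k\C$ is not derived equivalent to a GLS algebra.
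\end{exm}

\begin{exm}
Let $k$ be algebraically closed with $p=3$. Let $G_y=X=Q_8\rtimes C_3\simeq SL_2(\mathbb F_3)$ and $G_x=C_3$. Then (E1)--(E3) hold, with $M=Q_8$ and $K=1$. An element $u$ of order three fixes two elements of $Q_8$, and the $u$-stable characters have degrees $1$ and $2$. The two sides of (\ref{equ:count}) are $2$ and $5$. So (E4) does not follow from the other conditions, and $k\C$ is not derived equivalent to a GLS algebra.
\end{exm}

\end{document}
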